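# Left and right Calogero–Moser cells

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $W$ be a finite complex reflection group acting on a vector space $V$. The Calogero–Moser variety of Etingof and Ginzburg [EG] is a covering of degree $|W|$ of $\mathcal C\times V/W\times V^*/W$, where $\mathcal C$ is the space of parameters. Bonnafé and Rouquier [BR1] let the Galois group of this covering act on the set $W$. They define left, right and two-sided cells as the orbits of the inertia groups along $c\times V/W\times 0$, $c\times 0\times V^*/W$ and $c\times0\times0$. Each left cell carries a character of $W$, and each two-sided cell carries a family of irreducible characters. Their aim is a Kazhdan–Lusztig theory for all complex reflection groups.

In Kazhdan–Lusztig theory, four properties tie these objects together.

- Two-sided cells are generated by left and right cells.
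- The number of elements shared by a left cell and a right cell is the scalar product of their characters.
- Star operations match left cells while preserving right cells.
- Families are obtained by linking characters that occur in a common left cell.

For Weyl groups with equal parameters, see [KL] and [Lus1]; for unequal parameters, see the conjectures of [Lus2]. None of these properties is visible in the Galois-theoretic definition. Whether the two-sided inertia group is generated by the left and right ones is asked in [BR1, §12.4]. The fourth property was, to my knowledge, conjectured by Bonnafé and Thiel [BT].

We prove all four for Calogero–Moser cells, for every $W$ and every parameter, without using the classification.

The first three depend on matching the left prime ideal with the right one. We do this with a single formal arc and its rescaling by the hyperbolic torus action. Along this arc, a function unramified on the left has coefficients polynomial in the right variables, and conversely. A function unramified on both sides is therefore a power series at the origin. The same arc gives two commuting actions of the centre of the Cherednik algebra, which become left and right multiplications in the group algebra. The fourth property has a separate proof, by deformation to a parameter where category $\mathcal O$ is semisimple.

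The closest earlier work is as follows. Cells are related to Gaudin operators in [BR2]. Brochier, Gordon and White [BGW] identify the cells of symmetric groups by the Robinson–Schensted correspondence. Jacon and Lacabanne [JL] study cellular characters of imprimitive groups. The two commuting actions are a form of the bispectral symmetry of Calogero–Moser systems [Wil], and the generic semisimplicity of category $\mathcal O$ is standard [GGOR].

COMMENT. This paper does not prove the main conjecture of [BR1], which compares Calogero–Moser cells with Kazhdan–Lusztig cells. It proves structural properties predicted by that conjecture, also for non-real groups, and it proves the first of them for the inertia groups themselves.

## Summary

**Section 1. The extension $Z/P$.** We recall the Galois closure $R$, its group $G$, and the definitions of cells and cellular characters.

**Section 2. Left, right and two-sided cells.** We define *adjacent* pairs $(\mathfrak r^{\rm left},\mathfrak r^{\rm right})$ of prime ideals of $R$. Every choice of $\mathfrak r^{\rm left}$ belongs to such a pair.

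> **Theorem 1.** *For an adjacent pair, $\bar I=\langle I^{\rm left},I^{\rm right}\rangle$. In particular, the two-sided cells are the classes of the equivalence relation generated by left and right cells.*

> **Theorem 2.** *For an adjacent pair, every left cell $C$ and every right cell $C'$ satisfy*
> $$|C\cap C'|=\langle [C],[C']\rangle_W .$$

We also obtain star operations, and a Robinson–Schensted bijection at each smooth point.

**Section 3. Cellular characters and families.**

> **Theorem 3.** *Join two irreducible characters of $W$ when they occur in the character of a common left cell. The connected components of this graph are the Calogero–Moser families.*

**Section 4. The ring $R$.** We answer two questions of [BR1, §6.7] in the negative.

> **Theorem 4.** *If $W$ is not abelian, then $R/\mathfrak r_0$ is not integrally closed, and $G$ is not generated by reflections on $R_+/R_+^2$.*

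**Sections 5 and 6.** Type $B_2$ shows that adjacency cannot be dropped from Theorem 1. We end with some questions.

**Appendix.** It proves the general result on graded Galois extensions behind Theorem 1. It is independent of the rest and may be read first.

## 1. The extension $Z/P$

> **Notation.** *We fix a field $\mathbf k$ of characteristic $0$, a finite-dimensional $\mathbf k$-vector space $V$, and a finite subgroup $W\subset{\rm GL}(V)$ generated by its set ${\rm Ref}(W)$ of reflections. We write $\varepsilon$ for the determinant. We denote by $\mathcal C$ the space of conjugation-invariant functions ${\rm Ref}(W)\to\mathbf k$, with coordinates $C_s$.*
>
> *We fix a prime ideal $\mathfrak C$ of $\mathbf k[\mathcal C]$, with residue field $\kappa$. The main case is the maximal ideal $\mathfrak C_c$ of a point $c$.*

The facts in this section are taken from [BR1, Chapters 4–6, 8, 9 and 12]. The algebra $\mathbf kW$ is split, and $V_\chi$ denotes a simple module with character $\chi$.

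### 1.A. Cherednik algebras

Let $\widetilde{\mathbf H}$ be the quotient of $\mathbf k[T]\otimes\mathbf k[\mathcal C]\otimes({\rm T}(V\oplus V^*)\rtimes W)$ by the relations
$$[x,x']=[y,y']=0,\qquad [y,x]=T\langle y,x\rangle+\sum_{s\in{\rm Ref}(W)}C_s\langle s(y)-y,x\rangle\, s,$$
for $x,x'\in V^*$ and $y,y'\in V$. Multiplication gives the PBW decomposition
$$\widetilde{\mathbf H}=\mathbf k[T]\otimes\mathbf k[\mathcal C]\otimes\mathbf k[V]\otimes\mathbf kW\otimes\mathbf k[V^*].$$
The algebra is bigraded: $V$ has bidegree $(1,0)$, $V^*$ has bidegree $(0,1)$, $W$ has bidegree $(0,0)$, and $T$ and the $C_s$ have bidegree $(1,1)$. An element of bidegree $(i,j)$ is said to have *degree* $j-i$.

For dual bases $(x_i)$ and $(y_i)$, the Euler element
$$\mathbf{eu}=\sum_i x_iy_i+\sum_s\varepsilon(s)C_s\,s$$
commutes with $W$ and satisfies
$$[\mathbf{eu},x]=Tx,\qquad[\mathbf{eu},y]=-Ty. \tag{1.1}$$

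Put $\mathbf H=\widetilde{\mathbf H}/T\widetilde{\mathbf H}$. Its centre $Z$ is an integrally closed domain, free of rank $|W|$ over
$$P=\mathbf k[\mathcal C]\otimes\mathbf k[V]^W\otimes\mathbf k[V^*]^W .$$
The image of $\mathbf{eu}$ lies in $Z$ and generates ${\rm Frac}(Z)$ over ${\rm Frac}(P)$. Let $f_\chi$ be the graded multiplicity of $\chi$ in the coinvariant algebra of $\mathbf k[V^*]$. The bigraded Hilbert series of $Z/P_+Z$ is
$$\sum_{\chi\in{\rm Irr}(W)} f_\chi(\mathbf t)f_\chi(\mathbf u). \tag{1.2}$$

### 1.B. Cells

Let $R$ be the integral closure of $P$ in a Galois closure of ${\rm Frac}(Z)/{\rm Frac}(P)$, and let $G$ be the Galois group. The bigrading of $P$ extends to a $G$-stable bigrading of $R$, whose component of bidegree $(0,0)$ is $\mathbf k$.

The $P$-algebra morphisms $Z\to R$ are bigraded. They are labelled $\omega_w$, for $w\in W$, and $G$ acts on the set $W$ by $g\circ\omega_w=\omega_{g(w)}$. For a prime ideal $\mathfrak r$ of $R$, the *$\mathfrak r$-cells* are the orbits on $W$ of its inertia group. We have:
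$$w\text{ and }w'\text{ lie in the same }\mathfrak r\text{-cell}\iff\omega_w\equiv\omega_{w'}\bmod\mathfrak r. \tag{1.3}$$

Put
$$\mathfrak p^{\rm left}=\mathfrak CP+\mathbf k[V^*]^W_+P,\qquad \mathfrak p^{\rm right}=\mathfrak CP+\mathbf k[V]^W_+P,\qquad\bar{\mathfrak p}=\mathfrak p^{\rm left}+\mathfrak p^{\rm right}.$$
Primes $\mathfrak r^{\rm left}$, $\mathfrak r^{\rm right}$, $\bar{\mathfrak r}$ of $R$ above these define the left, right and two-sided cells. Their inertia groups are denoted by $I^{\rm left}$, $I^{\rm right}$, $\bar I$. The decomposition group of $\mathfrak r^{\rm left}$ is denoted by $D^{\rm left}$.

### 1.C. Cellular characters

Consider the left and right Verma modules
$$\mathcal M^{\rm left}(\chi)=(\mathbf H/\mathbf HV)\otimes_{\mathbf kW}V_\chi,\qquad \mathcal M^{\rm right}(\chi)=V_\chi^*\otimes_{\mathbf kW}(\mathbf H/V^*\mathbf H).$$
Let $k^{\rm left}$ be the residue field of $\mathfrak r^{\rm left}$. Each left cell $C$ corresponds to a block of $k^{\rm left}\otimes_P\mathbf H$. This block has a single simple module, of dimension $|W|$.

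Let ${\rm mult}_{C,\chi}$ be the multiplicity of that simple module in $k^{\rm left}\otimes_P\mathcal M^{\rm left}(\chi)$. Equivalently,
$$|W|\cdot{\rm mult}_{C,\chi}=\dim\bigl(k^{\rm left}\otimes_P\mathcal M^{\rm left}(\chi)\bigr)_C , \tag{1.4}$$
where the subscript denotes the generalized eigenspace of $Z$ for the character $\omega_w\bmod\mathfrak r^{\rm left}$, with $w\in C$. The *cellular character* of $C$ is
$$[C]=\sum_\chi{\rm mult}_{C,\chi}\,\chi.$$
For a right cell $C'$, we define $[C']$ in the same way from $\mathcal M^{\rm right}(\chi)$.

The baby Verma modules $(P_{\bar{\mathfrak p}}/\bar{\mathfrak p}P_{\bar{\mathfrak p}})\otimes_P\mathcal M^{\rm left}(\chi)$ are indecomposable [Gor]. Their distribution into blocks of $(P_{\bar{\mathfrak p}}/\bar{\mathfrak p}P_{\bar{\mathfrak p}})\otimes_P\mathbf H$ partitions ${\rm Irr}(W)$ into *Calogero–Moser families*. The families are in bijection with the two-sided cells. If $\mathfrak r^{\rm left}\subset\bar{\mathfrak r}$, the constituents of $[C]$ all lie in the family of the two-sided cell containing $C$.

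## 2. Left, right and two-sided cells

### 2.A. Choices

We apply the appendix with $A=\mathbf k[\mathcal C]$. We take for the $X_i$ homogeneous generators of $\mathbf k[V]^W$, and for the $Y_j$ homogeneous generators of $\mathbf k[V^*]^W$. Then $\mathfrak p^+=\mathfrak p^{\rm left}$ and $\mathfrak p^-=\mathfrak p^{\rm right}$.

Section A.B provides an algebraically closed field $\mathbb F$, the ring $\mathcal O$ of Puiseux power series in $t$ over $\mathbb F$, and two injective morphisms $\gamma^\pm:R\to\mathcal O$. They are related by
$$\gamma^-(r)=t^d\gamma^+(r)\qquad\text{for } r \text{ of degree } d .$$
A bar over a map will denote its reduction to $\mathbb F$.

> **Choice.** *In Sections 2 and 3, we take $\mathfrak r^{\rm left}=\ker\bar\gamma^+$ and $\mathfrak r^{\rm right}=\ker\bar\gamma^-$. Such a pair is called **adjacent**. We put $\bar{\mathfrak r}=\mathfrak r^{\rm left}+\mathfrak r^{\rm right}$.*

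By Section A.B, the ideal $\bar{\mathfrak r}$ is a prime above $\bar{\mathfrak p}$, and any prime above $\mathfrak p^{\rm left}$ can serve as $\mathfrak r^{\rm left}$.

### 2.B. Galois theory

**Proof of Theorem 1.** The equality of groups is Theorem A.4. The orbits of the group generated by two subgroups are the classes of the equivalence relation generated by their orbits. ∎

**Proposition 2.1 (star operations).** *Assume that $\kappa$ is algebraically closed. Let $C_1$ and $C_2$ be left cells in the same $D^{\rm left}$-orbit. Then there is $g\in G$ that permutes the left cells, stabilizes every right cell, and maps $C_1$ onto $C_2$.*

*Proof.* By Proposition A.5, every element of $D^{\rm left}$ acts on the set of left cells as some element of $D^{\rm left}\cap I^{\rm right}$ does. ∎

For $\mathfrak C=\mathfrak C_c$, the hypothesis on $C_1$ and $C_2$ means that they correspond to the same irreducible component of the inverse image of $c\times V/W\times0$ in ${\rm Spec}\,Z$; see [BR1, §12.2].

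### 2.C. Intersections

Put $\widetilde P=\mathbf k[\mathcal C]\otimes\mathbf k[V]\otimes\mathbf k[V^*]$. Let it act on $\mathbf H$, with $\mathbf k[\mathcal C]\otimes\mathbf k[V]$ multiplying on the left and $\mathbf k[V^*]$ on the right. This extends the central action of $P$. By the PBW decomposition, $\mathbf H$ is a free $\widetilde P$-module with basis $W$. Multiplication by $Z$ gives a graded morphism
$$\rho:Z\longrightarrow{\rm Mat}_W(\widetilde P).$$

Extend $\gamma^+|_P$ to a morphism $\delta^+:\widetilde P\to\mathcal O$. Put $\delta^-(p)=t^d\delta^+(p)$ for $p$ of degree $d$. Then $\delta^-$ extends $\gamma^-|_P$, so it takes values in $\mathcal O$ by integrality.

We obtain two actions $\rho^\pm=\delta^\pm\circ\rho$ of $Z$ on $\mathcal OW$. For $z$ of degree $d$ we have $\rho^-(z)=t^d\rho^+(z)$. In particular, the two actions commute.

**Lemma 2.2.** *There is a basis of $\mathcal OW$, indexed by $W$, in which all the $\rho^\pm(z)$ are triangular with diagonal entries $\gamma^\pm(\omega_w(z))$.*

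*Proof.* Let $\mathbb K={\rm Frac}(\mathcal O)$, an algebraically closed field, viewed as a $P$-algebra through the injective map $\gamma^+$.

The space ${\rm Frac}(P)\otimes_P\mathbf H$ has dimension $|W|^2$ over the field ${\rm Frac}(Z)$. So $Z$ acts semisimply on $\mathbb K\otimes_P\mathbf H$, and each character $\gamma^+\circ\omega_w$ occurs $|W|^2$ times.

On the other hand, $\mathbb K\otimes_P\widetilde P$ is a product of $|W|^2$ copies of $\mathbb K$. This splits $\mathbb K\otimes_P\mathbf H$ into $|W|^2$ summands, one of which is $(\mathbb KW,\rho^+)$. The maps $h\mapsto w_1hw_2^{-1}$ permute the summands transitively and commute with $Z$. Hence each $\gamma^+\circ\omega_w$ occurs exactly once in $\mathbb KW$. On the corresponding line, $\rho^-$ acts by $\gamma^-\circ\omega_w$.

Order these lines, form the resulting flag, and intersect it with $\mathcal OW$. Since $\mathcal O$ is a valuation ring, we obtain a flag of direct summands. Any basis adapted to it has the required property. ∎

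**Lemma 2.3.** *There are morphisms $\lambda^\pm:Z\to\mathbb FW$ such that $\bar\rho^+(z)$ is left multiplication by $\lambda^+(z)$ and $\bar\rho^-(z)$ is right multiplication by $\lambda^-(z)$.*

*Let $C$ be a left cell and $C'$ a right cell. Let $e_C\in\mathbb F\lambda^+(Z)$ and $e'_{C'}\in\mathbb F\lambda^-(Z)$ be the idempotents projecting onto the corresponding generalized eigenspaces. Then*
$$\chi(e_C)={\rm mult}_{C,\chi},\qquad\chi(e'_{C'})={\rm mult}_{C',\chi}.$$

*Proof.* The morphism $\bar\delta^+$ kills $\mathbf k[V^*]^W_+$, hence kills $V$. So $(\mathbb FW,\bar\rho^+)$ is the fibre of $\mathbf H/\mathbf HV$ at an $\mathbb F$-point $(c,v)$ of $\mathcal C\times V$.

Right multiplication by $W$ on $\mathbf H/\mathbf HV$ commutes with $Z$, and it induces the right regular action on this fibre. This gives $\lambda^+$. It also shows that the fibre of $\mathcal M^{\rm left}(\chi)$ at $(c,v)$ is $\mathbb F\otimes V_\chi$, with $Z$ acting through $\lambda^+$.

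The point $v$ lies above the generic point of $V/W$. So $\mathbb F\otimes_P\mathcal M^{\rm left}(\chi)$ is the direct sum of the fibres at the $|W|$ points $(c,w(v))$. Left multiplication by $W$ identifies these fibres as $Z$-modules. The generalized eigenspace attached to $C$ therefore has dimension $|W|\chi(e_C)$. Comparing with (1.4) gives the first formula.

For $\bar\rho^-$, apply the same argument to $\mathbf H/V^*\mathbf H$. ∎

**Proof of Theorem 2.** By Lemma 2.2, the joint eigenvalues of $(\bar\rho^+,\bar\rho^-)$, counted with multiplicity, are the pairs
$$(\bar\gamma^+\circ\omega_w,\ \bar\gamma^-\circ\omega_w),\qquad w\in W.$$
By (1.3), the joint generalized eigenspace attached to $(C,C')$ has dimension $|C\cap C'|$. By Lemma 2.3, this space is $e_C\,\mathbb FW\,e'_{C'}$. Hence
$$|C\cap C'|=\sum_{\chi\in{\rm Irr}(W)}\chi(e_C)\chi(e'_{C'})=\langle[C],[C']\rangle_W. \qquad∎$$

**Remark 2.4.** The idempotents $e_C$ sum to $1$, so every irreducible character occurs in some $[C]$. Theorem 2 then shows that the constituents of $[C']$ lie in the family of the two-sided cell containing $C'$. ∎

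**Corollary 2.5 (Robinson–Schensted bijection).** *Assume that $\mathbf k=\mathbb C$ and $\mathfrak C=\mathfrak C_c$. Let $\Gamma$ be a two-sided cell attached to a smooth point of ${\rm Spec}(Z/\mathfrak C_cZ)$. Sending an element to its left cell and its right cell gives a bijection*
$$\Gamma\ \xrightarrow{\ \sim\ }\ \{\text{left cells in }\Gamma\}\times\{\text{right cells in }\Gamma\}.$$

*Proof.* The family of $\Gamma$ is a singleton $\{\chi\}$. By [BR1, Theorem 14.4.1] and its right-hand version, every one-sided cell in $\Gamma$ has cardinality $\chi(1)$.

By Lemmas 2.2 and 2.3, the cardinality of a one-sided cell is the degree of its character. So all these characters equal $\chi$, and Theorem 2 gives $|C\cap C'|=1$. ∎

## 3. Cellular characters and families

> **Hypothesis and notation.** *We fix a union $\mathcal F$ of connected components of the graph of Theorem 3, and denote its complement by $\mathcal F'$.*
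>
> *We put $\mathcal A=\kappa[T]_{(T)}$. The algebra $\mathbf H_{\mathcal A}$ is obtained from $\widetilde{\mathbf H}$ by the base change $\mathbf k[T]\otimes\mathbf k[\mathcal C]\to\mathcal A$. We put $\mathbf H_\kappa=\mathbf H_{\mathcal A}/T\mathbf H_{\mathcal A}$ and $Z_\kappa=\kappa\otimes_{\mathbf k[\mathcal C]}Z$.*

Each cellular character is supported in a single family. So it suffices to show that $\mathcal F$ is a union of families.

### 3.A. Supports

Let $\Delta(\chi)=(\mathbf H_{\mathcal A}/\mathbf H_{\mathcal A}V)\otimes_{\mathbf kW}V_\chi$, and put
$$M(\chi)=\Delta(\chi)/T\Delta(\chi)=\kappa\otimes_{\mathbf k[\mathcal C]}\mathcal M^{\rm left}(\chi).$$
Let $\mathfrak a_{\mathcal F}$ be the intersection of the annihilators in $Z_\kappa$ of the $M(\chi)$ with $\chi\in\mathcal F$. We say that an $\mathbf H_\kappa$-module has *type $\mathcal F$* if a power of $\mathfrak a_{\mathcal F}$ kills it. This property passes to subquotients and extensions. We define type $\mathcal F'$ likewise.

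**Lemma 3.1.** *A module that has both types and is torsion-free over $\kappa[V]$ is zero.*

*Proof.* The algebra $Z_\kappa/(\mathfrak a_{\mathcal F}+\mathfrak a_{\mathcal F'})$ is killed by $\mathbf k[V^*]^W_+$, so it is finite over $\kappa[V]^W$.

Suppose that $\kappa[V]^W$ injects into it. Then it admits a morphism to $\mathbb F$ extending $\bar\gamma^+|_P$. The resulting character of $Z$ occurs in $\mathbb F\otimes_P\mathcal M^{\rm left}(\chi)$ for some $\chi\in\mathcal F$, and also for some $\chi\in\mathcal F'$. By (1.4), some left cellular character then meets both $\mathcal F$ and $\mathcal F'$, which is impossible.

So $\mathfrak a_{\mathcal F}+\mathfrak a_{\mathcal F'}$ contains a nonzero element of $\kappa[V]^W$. A power of this element kills any module of both types. ∎

### 3.B. A projector

Consider the cyclic module
$$N=\mathbf H_{\mathcal A}/\mathbf H_{\mathcal A}\,\mathbf k[V^*]^W_+ .$$
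It is free of finite rank over $\mathcal A[V]$. Filtering the coinvariant algebra of $\mathbf k[V^*]$ by degree, and refining, gives a finite filtration $(N_i)$ of $N$ with $N_i/N_{i-1}\simeq\Delta(\chi_i)$.

**Lemma 3.2.** *There is an idempotent endomorphism $\pi$ of $N[T^{-1}]$ that preserves each $N_i[T^{-1}]$. It acts on $\Delta(\chi_i)[T^{-1}]$ by $1$ if $\chi_i\in\mathcal F$, and by $0$ otherwise.*

*Proof.* By (1.1), the eigenvalues of $\mathbf{eu}$ on $\Delta(\chi)[T^{-1}]$ are the $a_\chi+dT$ with $d\ge0$, for some $a_\chi\in\kappa$. The eigenspace for $d=0$ is $\kappa(T)\otimes V_\chi$.

Let $L$ be a module with a finite filtration by such Verma modules. Let $L^0$ be the sum of the generalized eigenspaces of $\mathbf{eu}$ whose eigenvalues lie in $\kappa$. This space is $W$-stable. It is killed by $V$, because $L$ has no eigenvalue in $\kappa-T$.

We therefore have a natural map from the Verma module induced from $L^0$ to $L$. It is an isomorphism when $L=\Delta(\chi)[T^{-1}]$. Both sides are exact in $L$, so it is always an isomorphism.

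Let $\pi$ be induced by the central idempotent of $\mathbf kW$ attached to $\mathcal F$, acting on $N[T^{-1}]^0$. The stated properties follow from naturality. ∎

Put $N_{\mathcal F}=N\cap{\rm im}\,\pi$ and $N_{\mathcal F'}=N\cap\ker\pi$. These submodules are $T$-saturated, so their reductions modulo $T$ embed in $N/TN$. Let $m\ge0$ be the least integer such that $T^m\pi(N)\subset N$.

**Lemma 3.3.** *The module $N_{\mathcal F}/TN_{\mathcal F}$ has type $\mathcal F$, and $N_{\mathcal F'}/TN_{\mathcal F'}$ has type $\mathcal F'$.*

*Proof.* Filter $N_{\mathcal F}$ by the $N_{\mathcal F}\cap N_i$. The $i$-th subquotient $L_i$ embeds in $\Delta(\chi_i)$. By Lemma 3.2, it is zero if $\chi_i\notin\mathcal F$, and it contains $T^m\Delta(\chi_i)$ if $\chi_i\in\mathcal F$.

In the second case, $L_i/TL_i$ is a subquotient of $\Delta(\chi_i)/T^{m+1}\Delta(\chi_i)$. It therefore has a finite filtration by subquotients of $M(\chi_i)$, and so has type $\mathcal F$. This proves the first assertion. For the second, replace $\pi$ by $1-\pi$. ∎

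**Proposition 3.4.** *We have $N=N_{\mathcal F}\oplus N_{\mathcal F'}$.*

*Proof.* Suppose that $m>0$. By minimality of $m$, the image $U$ of $T^m\pi(N)$ in $N/TN$ is nonzero.

We have $T^m\pi(N)\subset N_{\mathcal F}$. The equality $T^m\pi=T^m-T^m(1-\pi)$ also gives
$$T^m\pi(N)\subset N_{\mathcal F'}+TN.$$
By Lemma 3.3, $U$ has both types. But $N/TN$ is free over $\kappa[V]$, so this contradicts Lemma 3.1. Hence $m=0$. ∎

### 3.C. Blocks

**Proof of Theorem 3.** The module $N/TN$ is the algebra $B=\mathbf H_\kappa/\mathbf k[V^*]^W_+\mathbf H_\kappa$, viewed as a left module. By Lemma 3.3 and Proposition 3.4, it is the direct sum of two left ideals, of types $\mathcal F$ and $\mathcal F'$.

By Lemma 3.1, there is no nonzero morphism between these two ideals in either direction. They are therefore two-sided ideals $Bb$ and $B(1-b)$, for a central idempotent $b$.

The module $bM(\chi)$ has type $\mathcal F$ and is torsion-free over $\kappa[V]$. By Lemma 3.1, it vanishes for $\chi\in\mathcal F'$. Likewise, $(1-b)M(\chi)=0$ for $\chi\in\mathcal F$.

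Now reduce modulo $\mathbf k[V]^W_+$. The image of $b$ is a central idempotent. It acts by $1$ on the baby Verma modules indexed by $\mathcal F$, and by $0$ on the others. So $\mathcal F$ is a union of families. ∎

## 4. The ring $R$

> **Notation.** *For a bigraded space $M$, we write $M[i,j]$ for its components, and put $M[i,*]=\bigoplus_jM[i,j]$ and $M[*,j]=\bigoplus_iM[i,j]$. We denote by $R_+$ the sum of the components of $R$ of nonzero bidegree.*
>
> *We denote by $\mathfrak r_0$ the prime above $\mathfrak C_0P$ fixed in [BR1, §6.1].*

By [BR1, §§6.1 and 6.3], the ring $R/\mathfrak r_0$ is a bigraded subring of $\mathbf k[V\times V^*]^{\Delta{\rm Z}(W)}$, and the latter ring is its integral closure. Here $\Delta{\rm Z}(W)$ is the centre of $W$ acting diagonally.

**Lemma 4.1.** *We have $R[0,*]=\mathbf k[V]^W$ and $R[*,0]=\mathbf k[V^*]^W$.*

*Proof.* Let $H$ be a reflecting hyperplane, and let $s_H$ generate its pointwise stabilizer $W_H$. We first show that $R$ is unramified over $P$ at the generic point of the image of $\mathcal C\times H\times V^*$.

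By Lemma 2.2, the characteristic polynomial of $\rho(\mathbf{eu})$ is the minimal polynomial of $\mathbf{eu}$, whose splitting field is ${\rm Frac}(R)$. So it suffices to find a point of $\mathcal C\times H\times V^*$ at which $\rho(\mathbf{eu})$ has distinct eigenvalues. At a point $(c,v,v^*)$, this operator is
$$w\longmapsto\langle w^{-1}(v),v^*\rangle\,w+\sum_s\varepsilon(s)c_s\,sw .$$
Choose $v$ with stabilizer $W_H$, and choose $v^*$ taking distinct values on the orbit of $v$. The eigenspaces of the first term are then the spaces $\mathbf kW_Hw$.

Let $c$ be the characteristic function of the class of $s_H$. The diagonal block of the second term on $\mathbf kW_Hw$ is left multiplication by $\varepsilon(s_H)s_H$, which has distinct eigenvalues. By first-order perturbation, the operator at $(ac,v,v^*)$ has distinct eigenvalues for all but finitely many scalars $a$. This proves the claim.

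The ring $R[0,*]$ is integral over its ring of $G$-invariants, which is $\mathbf k[V]^W$. Since $\mathfrak r_0\cap\mathbf k[V]^W=0$, reduction modulo $\mathfrak r_0$ embeds $R[0,*]$ in $\mathbf k[V]$. Its fraction field is thus $\mathbf k(V)^{W'}$ for some subgroup $W'\subset W$.

Suppose that $W'\ne W$. Then some $W_H$ is not contained in $W'$. So the extension $\mathbf k(V)^{W'}/\mathbf k(V)^W$ is ramified above the image of $H$. It stays ramified after adjoining the other variables of $P$, which contradicts the claim.

Hence $W'=W$, and $R[0,*]=\mathbf k[V]^W$ by integrality. The second equality is proved in the same way, with $v^*$ on a reflecting hyperplane and with the cosets $wW_H$. ∎

**Proof of Theorem 4.** By Lemma 4.1, the part of $R/\mathfrak r_0$ of bidegree $(0,*)$ is $\mathbf k[V]^W$. The same part of its integral closure is $\mathbf k[V]^{{\rm Z}(W)}$. These differ when $W$ is not abelian, which proves the first assertion.

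Put $E=R_+/R_+^2$, and suppose that $G$ is generated by reflections on $E$. The group $G$ acts faithfully on $R[1,1]$, since this space contains all the $\omega_w(\mathbf{eu})$. By Lemma 4.1, it acts trivially on $R_+^2[1,1]=R[1,0]R[0,1]$. So it acts faithfully on $E[1,1]$.

Each reflection is then nontrivial on $E[1,1]$, hence trivial on all other components of $E$. Therefore $G$ acts trivially on $E[1,j]$ for $j\ne1$.

By Lemma 4.1,
$$E[1,*]=R[1,*]/\mathbf k[V]^W_+R[1,*].$$
Take invariants under $G$, and under the subgroup whose ring of invariants is $\omega_1(Z)$. The results agree in bidegrees $(1,j)$ with $j\neq1$. So $Z/P_+Z$ vanishes in those bidegrees.

Since $W$ is not abelian, $V$ has an irreducible constituent $\chi$ with $\chi(1)>1$. It has multiplicity one, since a reflection acts nontrivially on only one summand of $V$. Thus the coefficient of $\mathbf t$ in $f_\chi$ is $1$, while $f_\chi(1)=\chi(1)>1$. So (1.2) contains a term $\mathbf t\mathbf u^j$ with $j\ne1$, a contradiction. ∎

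## 5. Example: type $B_2$

> **Hypothesis.** *Here $W$ has type $B_2$, and $\mathfrak C=\mathfrak C_c$ for a nonzero constant function $c$.*

We use the computations of [BR1, §19.7]. The group $\bar I$ is isomorphic to $\mathfrak S_4$, and $I^{\rm left}$ has order $6$. The two-sided cell with six elements consists of two left cells. Their characters are $\varepsilon_s+\chi$ and $\varepsilon_t+\chi$, where $\varepsilon_s,\varepsilon_t$ are linear and $\chi$ is the character of $V$.

The automorphism of $R$ induced by $V\simeq V^*$ exchanges $\mathfrak p^{\rm left}$ and $\mathfrak p^{\rm right}$, so $I^{\rm right}$ also has order $6$. All subgroups of order $6$ in $\mathfrak S_4$ are conjugate. Hence this two-sided cell contains two right cells of cardinality $3$. Their characters sum to $\varepsilon_s+\varepsilon_t+2\chi$, so they are again $\varepsilon_s+\chi$ and $\varepsilon_t+\chi$.

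For an adjacent pair, Theorem 2 gives the intersection numbers
$$\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$

On the other hand, conjugating $\mathfrak r^{\rm right}$ by a suitable element of $\bar I$ makes $I^{\rm right}$ equal to $I^{\rm left}$. The new prime is still contained in $\bar{\mathfrak r}$. So the conclusions of Theorems 1 and 2 can fail for a pair of primes that is merely contained in $\bar{\mathfrak r}$.

## 6. Problems, questions

**Question 6.1.** *Do the left and right cellular characters form the same set for every $\mathfrak C$?*

**Question 6.2.** *If two primes contained in $\bar{\mathfrak r}$ satisfy the conclusion of Theorem 2, do they have the same cells as some adjacent pair?*

The methods above do not decide two other questions of [BR1]: whether $R$ is Cohen–Macaulay, and whether $\bar I$ is always the whole decomposition group of $\bar{\mathfrak r}$.

## Appendix. Gradings and inertia groups

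> **Hypotheses and notation.** *Let $A$ be a regular domain of finite type over $\mathbf k$, and let $\mathfrak C$ be a prime ideal of $A$ with residue field $\kappa$. Let*
> $$P=A[X_1,\dots,X_m,Y_1,\dots,Y_n]$$
> *be $\mathbb Z$-graded by $\deg A=0$, $\deg X_i=a_i>0$ and $\deg Y_j=-b_j<0$.*
>
> *Let $R$ be the integral closure of $P$ in a finite Galois extension of ${\rm Frac}(P)$, with group $G$. We assume that the grading extends to a $G$-stable grading $R=\bigoplus_d R_d$. We put*
> $$\mathfrak p^+=(\mathfrak C,Y),\qquad\mathfrak p^-=(\mathfrak C,X),\qquad\bar{\mathfrak p}=(\mathfrak C,X,Y).$$

We use two classical results. First, let $K$ be a subgroup of $G$, and let $\mathfrak r$ be a prime of $R$ with inertia group $I_{\mathfrak r}$. By [Ray, Chapter X, Theorem 1],
$$I_{\mathfrak r}\subset K\iff R^K\text{ is étale over }P\text{ at }\mathfrak r\cap R^K\iff R^K\text{ is unramified there}. \tag{A.1}$$
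Second, the completion of a local ring of a normal algebra of finite type over $\mathbf k$ is a normal domain [ZS, Chapter VIII, §13].

### A.A. Prime ideals

The next lemma is essentially contained in [BR1, §12.1].

**Lemma A.2.** *Let $S=R^K$ for a subgroup $K\subset G$, and let $\mathfrak s$ be a prime of $S$ above $\mathfrak p^+$. Then $\mathfrak s$ is homogeneous and contains $S_{<0}$. It is contained in exactly one prime above $\bar{\mathfrak p}$, namely*
$$(\mathfrak s\cap S_0)\oplus\bigoplus_{d\ne0}S_d .$$
*The same holds above $\mathfrak p^-$, with $S_{>0}$ in place of $S_{<0}$.*

*Proof.* The largest homogeneous ideal contained in $\mathfrak s$ is a prime above $\mathfrak p^+$. It equals $\mathfrak s$ by incomparability.

Let $r\in S_d$ with $d<0$. The non-leading coefficients of $\prod_{g\in G}(U-g(r))$ lie in $P_{<0}\subset\mathfrak p^+$. Hence $r\in\mathfrak s$. In the same way, every prime above $\bar{\mathfrak p}$ contains $S_d$ for all $d\ne0$.

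Since $S_dS_{-d}\subset\mathfrak s$ for $d\neq0$, the projection $S\to S_0/(\mathfrak s\cap S_0)$ is a ring morphism. Its kernel is the displayed ideal, which is therefore a prime above $\bar{\mathfrak p}$. Any other prime above $\bar{\mathfrak p}$ containing $\mathfrak s$ contains this one, hence equals it. ∎

### A.B. Arcs

By Cohen's theorem, we may identify the completion of $A_{\mathfrak C}$ with $\kappa[[u_1,\dots,u_e]]$. Take indeterminates $\xi_i,\eta_j,\zeta_l$, and let $\mathbb F$ be an algebraic closure of $\kappa(\xi,\eta,\zeta)$. Put
$$\mathcal O=\bigcup_{N\ge1}\mathbb F[[t^{1/N}]].$$
This is a valuation ring with residue field $\mathbb F$ and algebraically closed fraction field. The substitution
$$u_l\mapsto t\zeta_l,\qquad X_i\mapsto\xi_i,\qquad Y_j\mapsto t^{b_j}\eta_j$$
defines an injective morphism $P\to\mathcal O$.

**Definition A.3.** *An **arc** is an extension $\gamma^+:R\to\mathcal O$ of this morphism. Its **rescaling** is the morphism $\gamma^-$ given by $\gamma^-(r)=t^d\gamma^+(r)$ for $r\in R_d$.*

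Arcs exist and are injective, and $G$ permutes them simply transitively. On $P$, the rescaling is given by
$$u_l\mapsto t\zeta_l,\qquad X_i\mapsto t^{a_i}\xi_i,\qquad Y_j\mapsto\eta_j .$$
By integrality, $\gamma^-$ also takes values in $\mathcal O$.

Fix an arc. Let $\bar\gamma^\pm:R\to\mathbb F$ be the reductions, and let $\mathfrak r^\pm$ be their kernels. Then $\mathfrak r^\pm$ lies above $\mathfrak p^\pm$. As the arc varies, $\mathfrak r^+$ runs through all the primes above $\mathfrak p^+$.

The maps $\gamma^+$ and $\gamma^-$ agree on $R_0$. By Lemma A.2,
$$\bar{\mathfrak r}=\mathfrak r^++\mathfrak r^-$$
is therefore a prime above $\bar{\mathfrak p}$. We write $I^\pm$ and $\bar I$ for the inertia groups of $\mathfrak r^\pm$ and $\bar{\mathfrak r}$, and $D^+$ for the decomposition group of $\mathfrak r^+$.

Let $\Omega$, $\Omega^+$, $\Omega^-$ be the algebraic closures in $\mathbb F$ of $\kappa$, $\kappa(\xi)$, $\kappa(\eta)$. Let $k^\pm\subset\Omega^\pm$ be the fraction field of $\bar\gamma^\pm(R)$. The fields $\Omega^+$, $\Omega^-$ and $\Omega(\zeta)$ are algebraically independent over the algebraically closed field $\Omega$. They are therefore linearly disjoint over $\Omega$.

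### A.C. Generation

**Theorem A.4.** *We have $\bar I=\langle I^+,I^-\rangle$.*

*Proof.* Put $K=\langle I^+,I^-\rangle$ and $S=R^K$. Since $\mathfrak r^\pm\subset\bar{\mathfrak r}$, we have $K\subset\bar I$. By (A.1), it remains to show that $S$ is unramified over $P$ at $\bar{\mathfrak r}\cap S$.

*Step 1: expansions on each side.* Consider the subring
$$B^+=k^+[[\,t\zeta_1,\dots,t\zeta_e,\ t^{b_1}\eta_1,\dots,t^{b_n}\eta_n]]\subset\mathbb F[[t]].$$
Its elements are the series $\sum_N f_Nt^N$ in which $f_N\in k^+[\eta,\zeta]$ is homogeneous of weight $N$. Here $\zeta_l$ has weight $1$ and $\eta_j$ has weight $b_j$. This is a complete local ring with residue field $k^+$, and it contains $\gamma^+(P)$.

Since $I^+\subset K$, the algebra $S$ is étale over $P$ at $\mathfrak r^+\cap S$. So $\bar\gamma^+:S\to k^+$ lifts to a $P$-algebra morphism $S\to B^+$.

This lift and $\gamma^+|_S$ are two $P$-algebra morphisms to the local ring $\mathcal O$ with the same reduction. They coincide, because $S$ is unramified at $\mathfrak r^+\cap S$. Thus
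$$\gamma^+(S)\subset B^+ .$$
Since $I^-\subset K$, the same argument applies to $\gamma^-$. It shows that the elements of $\gamma^-(S)$ are power series in $t$ with coefficients in $k^-[\xi,\zeta]$.

*Step 2: comparison.* The ring $S$ is graded. For homogeneous $r\in S$, the series $\gamma^+(r)$ and $\gamma^-(r)$ differ by a power of $t$, so they have the same coefficients. By linear disjointness, these coefficients lie in
$$\Omega^+[\eta,\zeta]\cap\Omega^-[\xi,\zeta]=\Omega[\xi,\eta,\zeta].$$

The field $k^+\cap\Omega(\xi)$ is finite over $\kappa(\xi)$. So it is contained in $\kappa'(\xi)$ for some finite extension $\kappa'\subset\Omega$ of $\kappa$. All the coefficients of elements of $\gamma^+(S)$ therefore lie in $\kappa'[\xi,\eta,\zeta]$.

Undoing the substitution, we obtain a $P$-algebra morphism
$$\varphi:S\longrightarrow\kappa'[X][[u,Y]]\subset\widehat P,\qquad\text{where }\ \widehat P=\kappa'[[u,X,Y]].$$
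Let $\mathfrak s$ be the inverse image under $\varphi$ of the maximal ideal of $\widehat P$. It lies above $\bar{\mathfrak p}$. It contains the inverse image of $(u,Y)$, which is $\mathfrak r^+\cap S$. By Lemma A.2, we get $\mathfrak s=\bar{\mathfrak r}\cap S$.

*Step 3: conclusion.* The ring $\widehat P$ is finite and étale over the completion $\kappa[[u,X,Y]]$ of $P_{\bar{\mathfrak p}}$. By analytic normality, $S\otimes_P\widehat P$ is a finite product of local domains, each of the same dimension as $\widehat P$.

The surjection $\varphi\otimes1:S\otimes_P\widehat P\to\widehat P$ factors through one of these domains, say $S'$, which lies above $\mathfrak s$. Equality of dimensions forces $S'\simeq\widehat P$.

Hence $S'/\bar{\mathfrak p}S'=\kappa'$. This field is a direct factor of $(S_{\mathfrak s}/\bar{\mathfrak p}S_{\mathfrak s})\otimes_\kappa\kappa'$, so it is faithfully flat over the local ring $S_{\mathfrak s}/\bar{\mathfrak p}S_{\mathfrak s}$. The latter ring therefore embeds in $\kappa'$ and is a field. Thus $S$ is unramified over $P$ at $\mathfrak s$. ∎

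**Proposition A.5.** *If $\kappa$ is algebraically closed, then $D^+=I^+\cdot(D^+\cap I^-)$.*

*Proof.* Let $d\in D^+$. There is an automorphism $\sigma$ of $k^+$ over $\kappa(\xi)$ such that $\bar\gamma^+\circ d=\sigma\circ\bar\gamma^+$. Since $\Omega=\kappa$, linear disjointness lets us extend $\sigma$ to an automorphism of $\mathbb F$ that fixes $\Omega^-(\zeta)$ pointwise.

Let $\sigma$ act on $\mathcal O$ coefficientwise. It fixes $\gamma^+(P)$ pointwise, so $\sigma\circ\gamma^+$ is an arc. Hence $\sigma\circ\gamma^+=\gamma^+\circ g$ for some $g\in G$. As $g$ preserves the grading, we also have $\sigma\circ\gamma^-=\gamma^-\circ g$. Reducing gives
$$\bar\gamma^+\circ g=\bar\gamma^+\circ d,\qquad\bar\gamma^-\circ g=\bar\gamma^- .$$
So $gd^{-1}\in I^+$ and $g\in D^+\cap I^-$. ∎
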